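\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[vmargin=1in, hmargin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\setenumerate[0]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
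\newcommand{\cG}{\mathcal{G}}
\newcommand{\Br}{\mathrm{Br}}

\title{Motions of Stabilized Surfaces in 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The motion group of a surface in a 4-manifold consists of the loops of surfaces based at it. Its image in the mapping class group measures how flexible the surface is. We study the whole group, after adding trivial handles. When the complement is simply connected, we describe the stable motion group modulo its center, show that the center is finitely generated, and compute its rank. We deduce that only finitely many stable motions are topologically trivial. The main step is a set of generators analogous to Powell's moves, valid whenever the complement has cyclic fundamental group. Under the same hypothesis, one handle makes the surface (spin) flexible.
\end{abstract}

\maketitle

\section{Introduction}

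Let $\Sigma$ be a closed connected oriented surface in a closed, oriented, simply connected smooth 4-manifold $M$. Fix a small 4-ball meeting $\Sigma$ in a standard disk. A \textit{motion} of $\Sigma$ is a loop of smooth surfaces in $M$, based at $\Sigma$ and stationary in this ball. Homotopy classes of motions form the \textit{motion group} $\cM(\Sigma)$. By isotopy extension, $\cM(\Sigma)$ maps onto the kernel of the forgetful map from the relative mapping class group $\Mod(M,\Sigma)$ to $\Mod(M)$, both taken relative to the ball.

Every motion has a \textit{monodromy} in $\Mod(\Sigma)$, and this mapping class extends over $M$. One calls $\Sigma$ \textit{flexible} if all of its mapping classes extend. When $\Sigma$ is characteristic, extendable classes preserve Rochlin's quadratic form $q$ \cite{FK}, and one calls $\Sigma$ \textit{spin-flexible} if this is the only constraint. Results on flexibility, such as those of Hirose \cite{HiroseS4,HiroseCP2} and Lehman \cite{Lehman}, compute the image of the monodromy. Our subject is the motion group itself.

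Let $\Sigma_n$ be the result of adding $n$ trivial handles to $\Sigma$. Adding the next handle inside the stationary ball gives a homomorphism $\cM(\Sigma_n)\to\cM(\Sigma_{n+1})$. The \textit{stable motion group} is
\[ \cM_\infty(\Sigma)=\varinjlim_n \cM(\Sigma_n). \]
Using ambient homeomorphisms in place of diffeomorphisms gives a group $\cM^{\mathrm{top}}_\infty(\Sigma)$. Baykur and Sunukjian \cite{BS16} showed that homologous surfaces become smoothly isotopic after adding handles, and the handles may be taken trivial when the complements have cyclic fundamental group. The one-parameter version of their theorem would answer the following.

\begin{question}\label{question}
Does a topologically trivial motion become smoothly trivial after adding trivial handles?
\end{question}

For simply connected complements, we show that it does up to a finite ambiguity.

\begin{maintheorem}\label{thmA}
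Suppose that $\pi_1(M\setminus\Sigma)=1$. Then the kernel of $\cM_\infty(\Sigma)\to\cM_\infty^{\mathrm{top}}(\Sigma)$ is finite and central.
\end{maintheorem}

We do not know whether this finite group vanishes. Theorem \ref{thmA} comes from a description of the stable motion group. Write $x=[\Sigma]$, and set
\[ H=\varinjlim H_1(\Sigma_n;\Z),\qquad L=\{u\in H_2(M;\Z)\,:\,u\cdot u\equiv u\cdot x \bmod 2\}. \]
Let $\Gamma$ be the direct limit of the groups $\Mod(\Sigma_n)$ if $x$ is not characteristic, and of the stabilizers $\Mod(\Sigma_n)[q]$ if it is. Mapping classes are taken relative to the stationary disk.

\begin{maintheorem}\label{thmB}
Suppose that $\pi_1(M\setminus\Sigma)=1$, and let $Z$ be the center of $\cM_\infty(\Sigma)$.
\begin{enumerate}
\item There are normal subgroups $Z\leq N_1\leq N_0\leq\cM_\infty(\Sigma)$ with
\[ \cM_\infty(\Sigma)/N_0\cong\Gamma,\qquad N_0/N_1\cong H\otimes L,\qquad N_1/Z\cong\Lambda^2H. \]
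The first isomorphism is the monodromy. The other two are given by homological invariants.
\item The group $Z$ is finitely generated, of rank $1+\frac12 b_2(M)(b_2(M)+1)$.
\end{enumerate}
\end{maintheorem}

Two ingredients hold more generally. Call $\Sigma$ \textit{simple} if $\pi_1(M\setminus\Sigma)$ is cyclic. Unknotted surfaces in $S^4$ and smooth plane curves are examples. We use three kinds of motions, defined in Section \ref{handles}. A \textit{drag} carries a handle around a loop of arcs, an \textit{exchange} interchanges the two compressing disks of a trivial handle, and a \textit{swap} interchanges two trivial handles.

\begin{maintheorem}\label{thmC}
Let $\Sigma$ be simple and let $j\geq1$. Then $\cM_\infty(\Sigma)$ is generated by the drags of the $j$-th trivial handle, one exchange of that handle, and one swap of that handle with the next.
\end{maintheorem}

\begin{maintheorem}\label{thmD}
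Let $\Sigma$ be simple. The monodromy image of $\cM(\Sigma_1)$ is $\Mod(\Sigma_1)[q]$ if $\Sigma$ is characteristic, and $\Mod(\Sigma_1)$ otherwise. In particular, $\Sigma_1$ is (spin) flexible.
\end{maintheorem}

\textbf{Context and Related Work.} Theorem \ref{thmD} was known for unknotted surfaces in $S^4$ \cite{HiroseS4} and for plane curves \cite[Theorem B]{Lehman}. Lehman and Lewis \cite{LL} found pushed-in Seifert surfaces that become topologically spin-flexible after one stabilization, and proved that sufficiently ample curves are topologically (spin) flexible. Pyronneau \cite{Pyronneau} studies the topological theory of surfaces with simply connected complement. Without stabilization, smooth and topological flexibility differ \cite{BS26}.

Less is known about the kernel of the monodromy. Kosanovi\'c and Teichner \cite{KT} compute homotopy groups of spaces of disks in the presence of a geometric dual sphere. We make no such assumption. Unstably, spaces of surfaces are large: Auckly and Ruberman \cite{AR} use gauge theory to show that their homotopy groups can be infinitely generated, and Auckly \cite{Auckly} shows that no fixed number of handles suffices in the theorem of Baykur and Sunukjian.

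Several of our tools have precedents. Theorem \ref{thmC} is a 4-dimensional counterpart of Powell's proposed generators for the Goeritz group of $S^3$ \cite{Powell}, which Scharlemann proved to generate stably \cite{Scharlemann}. Dragging a handle over a sphere is closely related to the barbell construction of Budney and Gabai \cite{BG}. The invariant with values in $\Lambda^2H$ is a variation, in the sense of Saeki \cite{Saeki} and Orson--Powell \cite{OP}. Our identification of the center follows the proof that $K_2$ is the center of the Steinberg group \cite[Theorem 5.1]{Milnor}.

\medskip
\textbf{General overview.} A surface in the class $x$ is the zero set of a section of a line bundle. Sections form a convex set, so every motion bounds a disk of singular surfaces. Across a wall in this disk, the surface gains a handle or a small sphere. On a simple surface any handle can be moved to a trivial one, and the ambiguity in doing so is a drag. This lets us follow the motion across the disk, modulo drags. Double points of the walls contribute swaps and cusps contribute exchanges, which leads to Theorem \ref{thmC}.

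Given a motion $k$, we may therefore generate the stable group using a handle added \textit{after} $k$ was performed. Whether $k$ commutes with the drags of this handle depends only on how $k$ acts on loops of arcs. When the complement is simply connected, that action is determined by homology. This gives Theorem \ref{thmB}(a). The center is then controlled by the second homology of the quotient. We compute this rationally, and find that every element of infinite order in the center is topologically nontrivial.

\medskip
\textbf{Outline of the paper.} Section \ref{handles} sets up drags, exchanges and swaps. Section \ref{single} proves Theorem \ref{thmD}, and Section \ref{generators} proves Theorem \ref{thmC}. Section \ref{center} identifies the center and shows that it is finitely generated. Section \ref{exotic} computes its rank and proves Theorem \ref{thmA}.

\medskip
\textbf{Conventions and notation.} From now on we delete the interior of the stationary ball, so that $\partial M=S^3$. A \textit{surface} is a compact, oriented, properly embedded surface, possibly disconnected, that agrees with $\Sigma$ near $\partial M$. It is \textit{simple} if it is connected and its complement has cyclic fundamental group. That group is then generated by a meridian. The \textit{stabilization} $\sigma S$ is obtained by attaching a collar of $\partial M$ containing one trivial handle, and identifying the enlarged manifold with $M$. The handles added in this way are called \textit{standard}. Topological motions of $S$ are elements of $\pi_1(\Homeo_\partial(M),\Homeo_\partial(M,S))$. We compose motions in the same order as the diffeomorphisms they induce. Two curves are \textit{dual} if they meet transversely in one point, and $T_c$ is the Dehn twist about $c$.

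\section{Handles and their motions}\label{handles}

\subsection{Handles} A \textit{handle} $h$ on a surface $S$ is an embedded arc in the interior of $M$, together with an oriented normal 2-plane field along it. The arc meets $S$ normally, and only at its endpoints, which we call the \textit{feet}. The plane field equals $TS$ at both feet, with the orientation of $S$ at exactly one of them. The arc itself is not oriented. Let $\cH(S)$ be the space of handles on $S$.

Surgering $S$ along a thin tube about $h$ gives a surface $S+h$. The choice of tube is contractible, and we suppress it. The cocore of the tube is a compressing disk $A$ for $S+h$, and compressing along $A$ recovers $(S,h)$. We write $a=\partial A$. The following facts are standard (compare \cite{Boyle,BS16}).

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item If $S$ is simple, then so is $S+h$. Any surface can be made simple by adding finitely many disjoint handles, which may be chosen to miss any given finite set of handles.
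\item If $S$ is simple, the fibration sending a handle to its pair of feet has connected fibers. In particular, $\cH(S)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a handle replaces the fundamental group of the complement by the quotient which identifies the meridians at the two feet along the arc. Given any surface, first connect its components. Then add handles along a finite generating set for the group. The meridian becomes central. It normally generates because $M$ is simply connected, so the group becomes cyclic. General position gives the disjointness in (a).

For (b), two arcs with the same feet are homotopic in the complement of $S$, since rotating an arc about $S$ at one foot changes its class by a meridian. Homotopic arcs in a 4-manifold are isotopic. Finally, the plane field is a path with fixed ends in $\mathrm{Gr}_2^+(\mathbb R^3)=S^2$, so it is unique up to homotopy.
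\end{proof}

\subsection{Drags}

\begin{defn}
Let $S$ be simple. A loop $\ell$ in $\cH(S)$ based at $h$ gives a motion $d(\ell)$ of $S+h$, called a \textit{drag} of $h$, or of its cocore $A$.
\end{defn}

The group of drags depends only on the isotopy class of the compressing disk $A$. A motion carrying $A$ to $A'$ conjugates the drags of $A$ to those of $A'$. Suppose also that $k$ is a motion of $S$, induced by an ambient isotopy $\varphi_t$ that is stationary near $h$. The two-parameter family $\varphi_t(S+\ell_s)$ shows that
\begin{equation}\label{naturality}
k\,d(\ell)\,k^{-1}=d(\varphi_1\circ\ell).
\end{equation}

If the feet stay fixed during $\ell$, then the arc sweeps out a sphere, with class $u\in H_2(M;\Z)$. The monodromy of $d(\ell)$ is $T_a^m$, where $m$ is the Euler number of the plane field relative to the feet.

\begin{lemma}\label{parity}
Let $S$ be simple, with homology class $x$. A pair $(u,m)$ arises from a loop with fixed feet if and only if $m\equiv u\cdot u+u\cdot x \bmod 2$.
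\end{lemma}

\begin{proof}
Suppose that the arc rotates $n_1$ and $n_2$ times about $S$ at its two feet. Then $u\cdot x=\pm(n_1-n_2)$. Over the sphere, $TM$ is the sum of the plane field and its orthogonal complement. The complement contains the tangent vector to the arc, so its Euler number is $\pm(n_1-n_2)$. Evaluating $w_2(M)$ on $u$ gives the congruence.

Conversely, fix $u$. The order of the meridian divides $u\cdot x$, so some loop with fixed feet sweeps out a class $u'$ with $u'\cdot x=u\cdot x$. Then $u-u'$ comes from the homology of the complement. It is spherical there, since cyclic groups have trivial $H_2$. By general position, every sphere in the complement is swept out by a loop of embedded arcs, so $u$ is realized. Changing the plane field by a generator of $\pi_2(S^2)$ changes $m$ by $2$.
\end{proof}

The loop in the last sentence is the \textit{tube twist}. Its monodromy is $T_a^{\pm2}$.

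We use one result about arcs. If $X$ is a simply connected 4-manifold, then sweeping out spheres gives an isomorphism
\[ \pi_1\mathrm{Emb}_\partial([0,1],X)\cong\pi_2(X)=H_2(X;\Z). \]
This is a case of the theorem of Dax \cite{Dax}; see also \cite{Gabai}.

\begin{lemma}\label{arcloops}
Let $S$ be connected, with simply connected exterior $X$. Let $\ell$ and $\ell'$ be loops in $\cH(S)$ that agree near the feet. Suppose that the difference of the annuli they sweep out is zero in $H_2(X;\Z)$, and that their drags have the same monodromy. Then $\ell$ and $\ell'$ are homotopic.
\end{lemma}

\begin{proof}
Consider the fibration which records a handle near its feet. The loops $\ell$ and $\ell'$ have the same projection, so they differ by a loop in the fiber. By Dax's theorem, the underlying loop of arcs is null-homotopic. Thus $\ell$ and $\ell'$ differ by a power of the tube twist. This power is zero because $T_a$ has infinite order.
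\end{proof}

\subsection{Trivial handles} A unit tangent vector and a unit normal vector at a point of $S$ determine a small trivial handle there. Loops of such pairs of vectors give drags, and we name three of them.
\begin{itemize}
\item The \textit{rotation} $r$ turns the normal vector through $2\pi$. Its monodromy is trivial.
\item The \textit{flip} turns the tangent vector through $\pi$. It reverses the arc.
\item A \textit{push} $p_\gamma$ carries the handle around a simple closed curve $\gamma\subset S$. Its monodromy is a genus one bounding pair map, times a power of a separating twist.
\end{itemize}

A \textit{summand} of a surface $S$ is a coordinate ball $D^4$ that meets $S$ in a standard punctured torus lying in the slice $D^3$. It comes with two compressing disks $A,B\subset D^3$ whose boundaries $a,b$ are dual, where $A$ is the cocore of the trivial handle. We denote the summand by $(A,B)$. Rotating the normal plane through $\pi$ turns the slice over and shows that $(B,A)$ is also a summand.

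Let $S_A$ and $S_B$ be the results of compressing along $A$ and $B$, so that $S=S_A+h_A=S_B+h_B$. Both meet $D^3$ in a disk, so there is an isotopy $\iota$ from $S_A$ to $S_B$ within $D^3$. Cerf's theorem $\pi_0\mathrm{Diff}_\partial(D^3)=1$ \cite{Cerf68} implies that an isotopy between two disks in $D^3$ is unique up to homotopy.

\begin{defn}
The \textit{exchange} $\varepsilon(A,B)$ is the following motion of $S$. First move $h_A$ within $D^4$ to the handle on $S_A$ that $\iota$ carries to $h_B$. Then apply $\iota$.

Given two disjoint handles on a simple surface, a \textit{swap} is the motion given by a loop of unordered pairs of disjoint handles which interchanges them.
\end{defn}

The exchange carries $A$ to $B$. It is well defined up to drags, and $\varepsilon(B,A)=\varepsilon(A,B)^{-1}$ up to drags.

\begin{lemma}\label{twofacts}
Let $S$ be simple.
\begin{enumerate}
\item If $(A,B)$ and $(A,B')$ are summands of $S$, then some drag of $A$ carries the first to the second.
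\item A loop of ordered pairs of disjoint handles on $S$ gives a product of drags of the two handles. In particular, a swap is well defined up to drags, and its square is a product of drags.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), compress along $A$. Each summand gives a path in $\cH(S_A)$ from $h_A$ to a small trivial handle. Joining the ends by a path of small trivial handles gives the required loop.

For (b), a one-parameter family of arcs generically misses a fixed arc. So every loop of the first handle lifts to a loop of pairs in which the second handle is stationary. Now apply the homotopy sequence of the fibration that forgets the second handle.
\end{proof}

\section{A single stabilization}\label{single}

Let $\Sigma$ be simple, and let $E\leq\Mod(\Sigma_1)$ be the monodromy image of $\cM(\Sigma_1)$. Let $a$ and $b$ be the two curves on the standard handle. By Lemma \ref{parity}, we have $T_a^2\in E$, and $T_a\in E$ if $\Sigma$ is not characteristic.

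The curve $T_a(b)$ is the core of a Hopf band. The twist about such a curve is the monodromy of a motion \cite[Proposition 2.1]{HiroseCP2}. By the braid relation, this twist carries $a$ to $b$. Set
\[ \cC=E\cdot a=E\cdot b,\qquad \cC'=E\cdot T_a(b). \]
Then $E$ contains the twist about every curve in $\cC'$, and the square of the twist about every curve in $\cC$.

\begin{lemma}\label{dual}
Let $c\in\cC$, and let $e$ be dual to $c$. Then one of $e$ and $T_c^{\pm1}(e)$ lies in $\cC$, and the other lies in $\cC'$.
\end{lemma}

\begin{proof}
We may assume that $c=a$. After compressing the handle, $b$ and $e$ become arcs in $\Sigma$ joining the two feet. Any two such arcs are related by a braid of the feet, and by Lemma \ref{basic}(b) every braid is realized by a drag. So some element of $E$ fixes $a$ and carries $b$ to $T_a^m(e)$ for some $m$. The claim follows since $T_a^2\in E$.
\end{proof}

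\begin{lemma}\label{allcurves}
Every nonseparating simple closed curve $\gamma\subset\Sigma_1$ lies in $\cC\cup\cC'$.
\end{lemma}

\begin{proof}
Choose $c\in\cC$ transverse to $\gamma$ with $n=|c\cap\gamma|$ minimal. We first show that $n\leq1$, by surgery on $c$.

Suppose that $n\geq2$, so that $\gamma$ cuts $c$ into $n$ segments. Call the components of $\Sigma_1\setminus(c\cup\gamma)$ \textit{regions}. Each region touches $c$, and two regions adjacent across an arc of $\gamma$ touch a common side of $c$. Since $\Sigma_1\setminus c$ is connected, some region $R$ touches both sides of $c$. If $R$ touched only one segment $s$, then $R\cup s$ would be a component of $\Sigma_1\setminus\gamma$ missing the other segments. This is impossible, as $\gamma$ is nonseparating. Therefore $R$ contains an arc joining opposite sides of two \textit{different} segments.

Close up this arc along $c$ in the two possible ways. We obtain two curves dual to $c$ that differ by $T_c^{\pm1}$, and each meets $\gamma$ in fewer than $n$ points. By Lemma \ref{dual} one of them lies in $\cC$, contradicting minimality.

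If $n=1$, apply Lemma \ref{dual}. If $n=0$, choose a curve $e$ dual to both $c$ and $\gamma$. Both $e$ and $T_c(e)$ are dual to $\gamma$, and one of them lies in $\cC$. So Lemma \ref{dual} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
If $\Sigma$ is not characteristic, then $T_a\in E$. By Lemma \ref{allcurves}, $E$ contains all nonseparating twists, and these generate $\Mod(\Sigma_1)$ \cite{FM}.

Suppose that $\Sigma$ is characteristic, so that $E\leq\Mod(\Sigma_1)[q]$. We have $q(a)=0$ and $q(T_a(b))=1$. Hence $\cC$ and $\cC'$ consist exactly of the nonseparating curves with $q=0$ and $q=1$, respectively.

In particular $E$ contains the squares of all nonseparating twists. These generate the level 2 subgroup \cite{Humphries}. (In genus $g\leq2$, the mapping class group is generated by twists about a chain of two or five curves. Killing squares leaves $S_3$ or $S_6$, which is $\Sp(2g,\Z/2)$.)

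The image of $E$ in the orthogonal group $O(q)$ contains all reflections. These generate $O(q)$ unless $q$ is the even form of rank four \cite{Dieudonne}. In that case, the vectors with $q=1$ are the nonzero vectors of two orthogonal planes, and reflections generate the index two subgroup preserving each plane. As $E$ acts transitively on $\cC'$, it interchanges the planes. In every case $E$ maps onto $O(q)$, and so $E=\Mod(\Sigma_1)[q]$.
\end{proof}

\section{Generators for the stable motion group}\label{generators}

Throughout this section $\Sigma$ is simple, and $G=\cM_\infty(\Sigma)$.

\begin{proposition}\label{normal}
The group $G$ is normally generated by drags, exchanges and swaps.
\end{proposition}

Let $\cG$ be the following groupoid. Its objects are the simple surfaces. It is generated by homotopy classes of isotopies, together with an invertible arrow $S\to\sigma S$ for each $S$, natural with respect to isotopies. We impose the relations that all drags, exchanges and swaps are trivial. Since $\sigma$ raises the genus by one, the automorphism group of $\Sigma$ in $\cG$ is the quotient of $G$ by the normal closure of these motions. We must show that this quotient is trivial. To do so, we represent arbitrary surfaces, and the changes they undergo across walls, in $\cG$.

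\medskip
\textbf{Adding a handle.} Let $h$ be a handle on a simple surface $S$. A path in $\cH(S)$ from the standard handle to $h$ gives a morphism
\[ t_h:S\to\sigma S\to S+h. \]
It is independent of the path, because drags are trivial in $\cG$. It has the following properties.
\begin{enumerate}[(i)]
\item The morphism $t_h$ is natural under isotopies of the pair $(S,h)$.
\item If $h$ and $h'$ are disjoint, then $t_{h'}t_h=t_ht_{h'}$.
\item If $(A,B)$ is a summand, then $t_{h_A}=t_{h_B}\circ\iota$.
\end{enumerate}
Property (i) holds by isotopy extension. In (ii), each side is given by a path of pairs of disjoint handles, starting from two standard handles. By Lemma \ref{twofacts}(b), the two paths differ by drags and a swap. Given (i), property (iii) says that the exchange is trivial in $\cG$.

\medskip
\textbf{Surfaces that are not simple.} A \textit{filling} of a surface $S$ is a finite set $F$ of disjoint handles such that $S+F$ is simple. Order the fillings by inclusion. By (ii), the assignment $F\mapsto S+F$ is a functor from this poset to $\cG$.

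The poset is contractible. Indeed, given finitely many fillings, Lemma \ref{basic}(a) provides a filling $F_0$ disjoint from all of them, and $F\subset F\cup F_0\supset F_0$. So the objects $S+F$ are all canonically isomorphic in $\cG$. We write $[S]$ for any one of them. If $S$ is simple we may take $F=\emptyset$.

An isotopy $S_t$ gives a morphism $[S_0]\to[S_1]$, by carrying a filling along. Given two such families of fillings, near each time $t$ there is a third family disjoint from both. By (i), the morphism is therefore independent of the choice. It is also invariant under homotopy of the isotopy.

For a handle $h$ on $S$, define $t_h:[S]\to[S+h]$ using a filling disjoint from $h$. By (ii), this is independent of the filling. Properties (i)--(iii) now hold for all surfaces, as one sees by choosing fillings away from the handles or the summand involved.

\medskip
\textbf{Adding a sphere.} Let $O$ be the boundary of a small 3-ball disjoint from $S$. Choose a handle $h$ from $S$ to $O$ that leaves the ball radially and otherwise misses it. Pushing a finger along $h$ is an isotopy $f_h$ from $S$ to $(S\sqcup O)+h$. Define
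\[ t_O=t_h^{-1}\circ f_h:[S]\to[S\sqcup O]. \]

\begin{lemma}\label{birth}
The morphism $t_O$ does not depend on $h$. It is natural under isotopies, and commutes with adding a disjoint handle or sphere.
\end{lemma}

\begin{proof}
It suffices to compare two disjoint choices $h$ and $h'$. By (i), we may slide their feet on $O$ to antipodal points. Together with a diameter of the ball, they then form a single handle $h''$ on $S$. By (ii), we must show that
\[ t_{h'}\circ f_h=t_h\circ f_{h'}:[S]\to[(S\sqcup O)+h+h']. \]
By (i), each side is $t_{h''}$ followed by the isotopy that inflates the middle of the tube about $h''$ to the size of $O$. This proves independence. The remaining claims follow from (i) and (ii), on choosing $h$ away from the other handle or sphere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{normal}]
Consider a motion of $\Sigma_n$. Its trace is a codimension two submanifold of $M\times S^1$, and hence is the transverse zero set of a section of a complex line bundle. We may take the bundle and the section to be independent of the parameter near $\partial M$. Since $H^1(M,\partial M;\Z)=0$, the bundle is pulled back from $M$, compatibly with this identification. The motion thus lifts to a loop of sections of a fixed bundle, all equal near $\partial M$. By convexity, this loop bounds a disk $s_\lambda$, $\lambda\in D^2$, which we take to be generic.

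Zeros at which $ds_\lambda=0$ have codimension $10$ in the jet space, so they do not occur. Near a zero at which $ds_\lambda$ has rank one, we may rotate the section so that its real part is a submersion. The zero set is then a level set of the imaginary part, restricted to a hypersurface. So we are in the setting of Cerf theory for functions of three variables \cite{Cerf70}.

The parameters with singular zero set form finitely many \textit{walls} in the interior of $D^2$, with transverse double points and cusps. In suitable coordinates depending on $\lambda$, the zero set near the singular point is
\[ \{y_4=0,\ \pm y_1^2\pm y_2^2\pm y_3^2=\lambda_1\} \]
along a wall, and
\[ \{y_4=0,\ \pm y_1^2\pm y_2^2+y_3^3-\lambda_1y_3=\lambda_2\} \]
at a cusp. At a double point, the two singularities lie in disjoint balls.

Crossing a wall in one of the two directions adds a small sphere $O$ if the quadratic form is definite. If it is indefinite, crossing adds a handle $h$ along the axis of the hyperboloid. We assign the morphism $t_O$ or $t_h$ to the crossing. Up to a linear symmetry of the model, any two choices of coordinates are joined by a path of such choices. By naturality, the morphism is independent of the coordinates and unchanged by sliding the crossing along the wall. Every generic path in $D^2$ now determines a morphism in $\cG$.

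It remains to consider small loops about double points and cusps. A loop about a double point is trivial by (ii) and Lemma \ref{birth}.

Near a cusp, the whole change takes place in the 3-ball $\{y_4=0\}$. One half of a small loop about the cusp crosses no wall, and is an isotopy of a disk in this ball. By Cerf's theorem it is homotopic to any other such isotopy with the same ends. The other half crosses two walls, and there are two cases.
\begin{itemize}
\item If $\pm y_1^2\pm y_2^2$ is definite, this half creates a sphere $O$ and then tubes it to the disk. The loop is trivial by the definition of $t_O$.
\item If it is indefinite, this half adds a trivial handle and then compresses along the dual disk. The loop is trivial by (iii).
\end{itemize}
Thus $\partial D^2$ determines the identity of $\Sigma_n$ in $\cG$. Along $\partial D^2$ all surfaces are simple and no wall is crossed, so this morphism is the class of the original motion.
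\end{proof}

\textbf{From normal generation to generation.} Let $(A_j,B_j)$ be the summand of the $j$-th standard handle. Let $D_j\leq G$ be generated by its exchange and its drags, where the drags are performed on $\Sigma_n$ for all $n\geq j$.

\begin{lemma}\label{independent}
For $i\neq j$, there is an element of $D_j$ that carries $(A_j,B_j)$ to $(A_i,B_i)$ and is stationary on the other standard handles. Consequently $D_i=D_j$, and this subgroup is normal in $G$.
\end{lemma}

\begin{proof}
Work in a 4-ball containing only these two handles, with both lying in a common 3-dimensional slice. Let $B'$ be a band sum of $B_i$ and $B_j$ in the slice. It forms a summand with each of $A_i$ and $A_j$. Consider the sequence
\[ (A_j,B_j),\quad(A_j,B'),\quad(B',A_j),\quad(B',A_i),\quad(A_i,B'),\quad(A_i,B_i). \]
By Lemma \ref{twofacts}(a), each summand is carried to the next by a drag of its first disk, or by its exchange followed by a drag. If a summand lies in the $D_j$-orbit of $(A_j,B_j)$, then its drags and its exchange lie in $D_j$. Induction along the sequence gives the required element, and this element conjugates $D_j$ to $D_i$.

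If $k\in\cM(\Sigma_n)$ and $j>n$, then $k$ commutes with the $j$-th exchange. It normalizes the drags of the $j$-th handle by \eqref{naturality}. So $k$ normalizes $D_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $D=D_j$. By Lemma \ref{basic}(b), every handle on a simple surface can be made trivial. After one more stabilization, it can be swapped with a standard handle. Therefore all drags and exchanges lie in the normal subgroup $D$. Likewise, every swap is conjugate modulo $D$ to a swap of two standard handles.

By Lemmas \ref{independent} and \ref{twofacts}(b), all swaps of standard handles have the same image $s$ in $G/D$. Any given motion commutes with a swap of two sufficiently late handles, so $s$ is central. By Proposition \ref{normal}, $s$ generates $G/D$.
\end{proof}

\section{The center}\label{center}

For the rest of the paper we assume that $\pi_1(M\setminus\Sigma)=1$. We identify $H_1(\Sigma_n;\Z)$ with its dual using the intersection form.

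\subsection{Homological invariants} Let $N_0\leq G$ be the kernel of the monodromy. By Theorem \ref{thmD}, applied to each $\Sigma_n$, we have $G/N_0=\Gamma$.

Let $k$ be a motion of $S=\Sigma_n$ with trivial monodromy. The components of $\mathrm{Diff}_\partial(S)$ are contractible, so $k$ is a loop of embeddings $S\to M$ in a way that is unique up to homotopy. Each curve $\gamma\subset S$ sweeps out a torus, with class $\delta_1(k)(\gamma)\in H_2(M;\Z)$. Over this torus $TS$ is trivial, and the normal bundle of the surface has Euler number $\delta_1(k)(\gamma)\cdot x$. Evaluating $w_2(M)$ shows that $\delta_1(k)(\gamma)\in L$. We obtain a $G$-equivariant homomorphism
\[ \delta_1:N_0\to H\otimes L. \]
Let $N_1$ be its kernel.

If $\delta_1(k)=0$, then the normal framing closes up along the loop, uniquely up to homotopy relative to $\partial S$. So $k$ is induced by an ambient isotopy whose final diffeomorphism $\varphi$ is the identity on a tubular neighborhood of $S$. Let $X$ be the exterior of $S$. The \textit{variation} of $\varphi$ is the map
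\[ \var:H_2(X,\partial X;\Z)\to H_2(X;\Z),\qquad \var(c)=[\varphi(c)-c]. \]
In $M$, the class $\var(c)$ is homologous to the torus swept out by $\partial c$, so it vanishes. The kernel of $H_2(X)\to H_2(M)$ is the copy of $H_1(S)$ spanned by the \textit{rim tori}, the normal circle bundles over curves in $S$. Rim tori do not intersect one another algebraically. The intersection of a rim torus with a relative class $c'$ depends only on the image of $\partial c'$ in $H_1(S)$.

Since $\varphi$ preserves intersections, we have
\[ \var(c)\cdot c'+c\cdot\var(c')+\var(c)\cdot\var(c')=0 \]
(see \cite{Saeki}). The last term vanishes here. Hence $\var(c)\cdot c'$ descends to an alternating form $\delta_2(k)$ on $H_1(S)$, which is zero only if $\var=0$. Rim tori vanish in $H_2(X,\partial X)$, so $\delta_2$ is additive. It is extended by zero under stabilization. We obtain a $G$-equivariant homomorphism
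\[ \delta_2:N_1\to\Lambda^2H. \]

\begin{lemma}\label{onto}
The homomorphisms $\delta_1$ and $\delta_2$ are surjective. The rotation of a trivial handle lies in $N_1$, and $\delta_2(r)=\pm a\wedge b$.
\end{lemma}

\begin{proof}
For $u\in L$, Lemma \ref{parity} gives a drag with trivial monodromy and $\delta_1=\pm a\otimes u$. By Lemma \ref{dual}, the $\Gamma$-orbit of $a$ contains a curve in one of the classes $b+\gamma$ and $b+\gamma\pm a$, for every $\gamma$ in a basis of $\langle a,b\rangle^\perp$. It also contains $b$. So this orbit spans $H$, and $\delta_1$ is onto.

The rotation is supported in a ball, so $\delta_1(r)=0$. It rotates the normal plane rigidly near the handle. To make the final diffeomorphism the identity on a tubular neighborhood, we must undo one full rotation of the normal disks over the handle. This adds to the relative classes $A$ and $B$ the rim tori over $a$ and $b$, up to sign. Classes supported outside the ball are unchanged. Thus $\delta_2(r)=\pm a\wedge b$.

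The drags used in Lemma \ref{dual} fix $a$, so the image of $\delta_2$ contains $a\wedge H$. Since the orbit of $a$ spans $H$, the image is all of $\Lambda^2H$.
\end{proof}

\begin{proposition}\label{central}
The kernel of $\delta_2$ is the center $Z$ of $G$.
\end{proposition}

\begin{proof}
Let $k\in\ker\delta_2$. Choose $n$ so that $k$ is represented by a motion of $\Sigma_n$ with trivial monodromy, $\delta_1$ and $\delta_2$. Fix $j>n$. Then $k$ commutes with the exchange of the $j$-th handle and with the swap of the $j$-th and $(j+1)$-st handles, as the supports are disjoint. By Theorem \ref{thmC}, it remains to consider a drag $d(\ell)$ of the $j$-th handle.

Let $S$ be the surface on which $\ell$ is a loop of handles, and regard $k$ as a motion of $S$. Its final diffeomorphism $\varphi$ is the identity near $S$ and has zero variation. So $\varphi\circ\ell$ agrees with $\ell$ near the feet, and the difference of the annuli they sweep out is zero in $H_2(X)$. By \eqref{naturality}, their drags are conjugate by $k$, and therefore have the same monodromy. Lemma \ref{arcloops} gives $\varphi\circ\ell\simeq\ell$. Thus $k$ commutes with $d(\ell)$.

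Conversely, let $k$ be central. Its monodromy commutes with the square of every nonseparating twist. It therefore fixes every nonseparating curve, and is trivial since it has compact support. Neither $H\otimes L$ nor $\Lambda^2H$ contains a nonzero $\Gamma$-invariant element, so $\delta_1(k)=0$ and $\delta_2(k)=0$.
\end{proof}

Lemma \ref{onto} and Proposition \ref{central} prove Theorem \ref{thmB}(a). Write $G_1=G/N_1$, so that there are extensions
\begin{equation}\label{extensions}
1\to H\otimes L\to G_1\to\Gamma\to1,\qquad 1\to\Lambda^2H\to G/Z\to G_1\to1.
\end{equation}

\subsection{Finite generation} We use the following results of Harer \cite{Harer83,Harer90,Harer93}. For either choice of $\Gamma$, the group $H_2(\Gamma;\Z)$ is finitely generated of rank one. It is detected rationally by the signature of surface bundles.

\begin{lemma}\label{H1fg}
For $V=\Z$, $H$ or $\Lambda^2H$, the group $H_1(G;V)$ is finitely generated.
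\end{lemma}

\begin{proof}
Braiding the standard handles in a disk gives a homomorphism from the infinite braid group $\Br$ to $G$. Let $\Br'\leq\Br$ be the braid group on the handles after the first two.

Consider the drags of the first handle on a surface with exterior $X$. By Dax's theorem, they are generated by the following loops: the tube twist; loops sweeping out generators of $H_2(X)$; loops in which one foot rotates once; and lifts of generators of the two-strand surface braid group. The group $H_2(X)$ is generated by classes in the exterior of $\Sigma$ and rim tori on the standard handles. The braid group is generated by a half twist, and by pushes of one foot around curves in $\Sigma$ or in a single standard handle. So each generator can be chosen to involve at most one other standard handle, and conjugation by $\Br$ makes that handle the second.

By Theorem \ref{thmC}, $G$ is therefore generated by $\Br$ and a finitely generated group $G_\flat$ of motions of $\Sigma_2$. As $G_\flat$ commutes with $\Br'$, there is a surjection
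\[ P=\Br*_{\Br'}(G_\flat\times\Br')\to G. \]

Let $V$ be $\Z$, $H$ or $H\otimes H$. Over $\Br$ and over $\Br'$, this is a permutation module with finitely many orbits. The stabilizers are braid groups with at most two marked strands, and these have finitely generated abelianization. By Shapiro's lemma, $H_0$ and $H_1$ of $\Br$ and $\Br'$ with coefficients in $V$ are finitely generated. The same then holds for $G_\flat\times\Br'$. The Mayer--Vietoris sequence shows that $H_1(P;V)$ is finitely generated, and this group surjects onto $H_1(G;V)$.

Finally, the kernel of $H\otimes H\to\Lambda^2H$ has finitely generated coinvariants. The case $V=\Lambda^2H$ follows from the long exact sequence.
\end{proof}

\begin{proposition}\label{fg}
The center $Z$ is finitely generated.
\end{proposition}

\begin{proof}
There is an exact sequence $H_2(G/Z)\to Z\to H_1(G)$, and $H_1(G)$ is finitely generated. By the spectral sequences of \eqref{extensions}, $H_2(G/Z)$ has a finite filtration by subquotients of
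\begin{gather*}
H_2(\Gamma;\Z),\qquad H_1(\Gamma;H\otimes L),\qquad H_1(G_1;\Lambda^2H),\\
H_0(\Gamma;\Lambda^2(H\otimes L)),\qquad H_0(\Gamma;\Lambda^2\Lambda^2H).
\end{gather*}
The first is finitely generated by Harer's theorem. The next two are quotients of the corresponding homology groups of $G$, so Lemma \ref{H1fg} applies. The last two are finitely generated because permutations of the handles have finitely many orbits on basic tensors of a given degree.
\end{proof}

\section{Topologically trivial motions}\label{exotic}

\subsection{A commutator relation} Let $k$ be a motion of $\Sigma_n$ with trivial monodromy, and let $p_\gamma$ push the next handle around a curve $\gamma\subset\Sigma_n$. The final diffeomorphism of $k$ can be taken to fix $\Sigma_n$ pointwise. It then twists the normal framing along $\gamma$ by $\pm\delta_1(k)(\gamma)\cdot x$. So \eqref{naturality} gives
\begin{equation}\label{relation}
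[k,p_\gamma]=r^{\pm\,\delta_1(k)(\gamma)\cdot x}.
\end{equation}

\begin{lemma}\label{H1}
We have $H_1(G;\Q)=0$.
\end{lemma}

\begin{proof}
Let $\chi:G\to\Q$ be a homomorphism. The class $x$ is nonzero because the complement of $\Sigma$ is simply connected. So \eqref{relation} and Lemma \ref{onto} give $\chi(r)=0$.

We next show that $\chi$ kills the drags of a standard handle on $S=\Sigma_n$, with $n\geq3$. We regard $\chi$ as a function of the loop $\ell$.

Suppose first that $d(\ell)$ has trivial monodromy. Then the feet trace out the trivial braid, and we may assume that they are fixed. Let $\ell'$ be the conjugate of $\ell$ by the flip. If neither foot rotates about $S$, then $\ell$ sweeps out a sphere in the exterior. Since the flip reverses the arc, $\ell'$ sweeps out the negative of this sphere. Lemma \ref{arcloops} gives $\ell'\simeq\ell^{-1}$, so $\chi(\ell)=0$. In general, $\ell\ell'$ rotates the two feet equally. It is thus a power of $r$ times a loop of the kind just considered, and again $\chi(\ell)=0$. Hence $\chi(\ell)$ depends only on the monodromy of $d(\ell)$.

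Let $S'$ be $S$ with a disk about the second foot removed, and let $UTS'$ be its unit tangent bundle. Pushing the first foot embeds $\pi_1(UTS')$ in $\Mod(\sigma S)$, with the fiber going to $T_a^{\pm 1}$ \cite{FM}. The monodromies of drags fixing the second foot form a subgroup of $\pi_1(UTS')$. This subgroup contains $T_a^2$, and together with the central element $T_a$ it generates the whole group. So $\chi$ extends uniquely to a class in $H^1(UTS';\Q)$.

By Theorem \ref{thmD} and \eqref{naturality}, this class is invariant under the bounding pair maps of $S$. A genus one bounding pair map changes the class in $H_1(UTS')$ of a dual curve by twice the fiber. Thus $\chi$ vanishes on $T_a$, and descends to the two-strand braid group of $S$. That group has rational abelianization $H_1(S;\Q)$, which carries no nonzero functional invariant under $\cM(S)$. So $\chi$ kills all drags.

The square of a swap is a product of drags, so $\chi$ kills swaps. Finally, the exchange carries the summand $(A,B)$ to $(B,A)$ up to drags. So, up to drags, $\varepsilon(A,B)$ is conjugate to $\varepsilon(B,A)=\varepsilon(A,B)^{-1}$, and $\chi$ kills it. Theorem \ref{thmC} gives $\chi=0$.
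\end{proof}

\subsection{The center, rationally} Write $H_\Q=H\otimes\Q$ and $L_\Q=L\otimes\Q=H_2(M;\Q)$. In each genus, the monodromy group contains the Torelli group and has finite index image in $\Sp(2g,\Z)$. By Zariski density, the $\Gamma$-coinvariants of tensors are those of the symplectic group. Thus tensors of odd degree have no coinvariants, and
\[ (\Lambda^2H_\Q)_\Gamma\cong(\Lambda^3H_\Q\otimes H_\Q)_\Gamma\cong\Q,\qquad(\Sym^2H_\Q)_\Gamma=(\Lambda^2\Lambda^2H_\Q)_\Gamma=0. \]

We need two further facts, both for $g\geq3$. First, a finite index subgroup of $\Sp(2g,\Z)$ has vanishing first homology with coefficients in any finite-dimensional rational representation \cite[Chapter IX]{Margulis}. Second, the Torelli group of a surface with one boundary component has rational abelianization $\Lambda^3H_\Q$, and the monodromy of $p_\gamma$ maps to $\pm a\wedge b\wedge\gamma$ \cite{Johnson}.

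By the five-term sequence of the Torelli group, these facts have two consequences.
\begin{itemize}
\item We have $H_1(\Gamma;\Lambda^2H_\Q)=0$.
\item The space $H_1(\Gamma;H_\Q)$ is spanned by the class $p_\gamma\otimes c$, where $c$ is dual to $\gamma$ and disjoint from the handle.
\end{itemize}

Set $W=(N_1/[G,N_1])\otimes\Q$.

\begin{lemma}\label{inject}
There is an exact sequence $0\to Z\otimes\Q\to W\to\Q\to0$. The last map is induced by $\delta_2$ and is nonzero on $r$.
\end{lemma}

\begin{proof}
The commutator on $N_1$ is a $\Gamma$-invariant map $\Lambda^2\Lambda^2H\to Z$, so its image is torsion. Hence there is an exact sequence of $G_1$-modules
\[ 0\to Z\otimes\Q\to H_1(N_1;\Q)\to\Lambda^2H_\Q\to0. \]
We have $H_1(G_1;\Lambda^2H_\Q)=0$, since $H_1(\Gamma;\Lambda^2H_\Q)$ and $(H_\Q\otimes L_\Q\otimes\Lambda^2H_\Q)_\Gamma$ both vanish. So the sequence remains exact on taking coinvariants. The last claim follows from Lemma \ref{onto}.
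\end{proof}

By Lemma \ref{H1}, the five-term sequence of $N_1\leq G$ reads
\begin{equation}\label{fiveterm}
H_2(G;\Q)\to H_2(G_1;\Q)\xrightarrow{\ \partial\ }W\to0.
\end{equation}
The map $\partial$ sends the torus spanned by two commuting elements to the commutator of their lifts. Let $\mathrm{sign}:H_2(G_1;\Q)\to H_2(\Gamma;\Q)\cong\Q$ be given by the signature. It is onto, because $(H_\Q\otimes L_\Q)_\Gamma=0$.

Forgetting that the surfaces are embedded gives a homomorphism from $N_0$ to the fundamental group of the space of maps $\Sigma_n\to M$, relative to the boundary. The cell structure of $\Sigma_n$ exhibits that group as a central extension of $H_1(\Sigma_n)\otimes\pi_2(M)$ by $\pi_3(M)$. The commutator of lifts of $c\otimes u$ and $c'\otimes u'$ is $\pm(c\cdot c')[u,u']$, where $[u,u']$ is the Whitehead product. Restricting to $N_1$, we obtain a conjugation-invariant homomorphism to $\pi_3(M)$, and hence a map
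\[ \nu:W\to\pi_3(M)\otimes\Q\cong\Sym^2L_\Q. \]
The isomorphism is given by Whitehead products, as $M$ is homotopy equivalent to a wedge of 2-spheres. We have $\nu(r)=0$, because $r$ is supported in a ball.

\begin{lemma}\label{span}
We have $\partial(\ker\mathrm{sign})=\Q r\oplus W_0$, where $\nu$ maps $W_0$ isomorphically onto $\Sym^2L_\Q$.
\end{lemma}

\begin{proof}
By the spectral sequence of the first extension in \eqref{extensions}, $\ker\mathrm{sign}$ is an extension of a quotient of $H_1(\Gamma;H_\Q)\otimes L_\Q$ by a quotient of
\[ \big(\Lambda^2(H_\Q\otimes L_\Q)\big)_\Gamma\cong\Sym^2L_\Q. \]
Let $W_0$ be the image of the latter space under $\partial$. It is spanned by commutators of elements of $N_0$. By the formula for commutators above, the composite $\Sym^2L_\Q\to W_0\to\Sym^2L_\Q$ is an isomorphism.

By \eqref{relation}, the images of $k\in N_0$ and $p_\gamma$ commute in $G_1$. The corresponding torus maps to $\pm p_\gamma\otimes\delta_1(k)$ in $H_1(\Gamma;H_\Q\otimes L_\Q)$. Taking $\delta_1(k)=c\otimes u$ for $u\in L$, we see that these classes span. By \eqref{relation}, their images under $\partial$ span $\Q r$. The sum is direct since $r\neq0$ in $W$ and $\nu(r)=0$.
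\end{proof}

\subsection{Topological invariance} Let $K$ be the kernel of $G\to\cM^{\mathrm{top}}_\infty(\Sigma)$.

\begin{lemma}\label{top}
\leavevmode
\begin{enumerate}
\item We have $K\leq Z$, and $\nu$ vanishes on $K$.
\item The signature vanishes on the image of $H_2(G/K;\Q)\to H_2(G_1;\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\in K$. For large $n$, the motion $k$ is a loop of embeddings of $\Sigma_n$ which is null-homotopic through topological embeddings. Its monodromy, $\delta_1(k)$ and $\nu(k)$ therefore vanish.

Let $\gamma$ and $\gamma'$ be disjoint curves. They sweep out disjoint null-homologous tori $\tau$ and $\tau'$ in $M\times S^1$. Choose a relative cycle $c$ in the exterior bounded by a push-off of $\gamma$. Its trace under the ambient isotopy is a homology from $\tau$ to $\pm\var(c)$ that misses $\tau'$. The rim torus $\var(c)$ bounds a solid torus of normal disks, which meets $\tau'$ algebraically $\pm\delta_2(k)(\gamma,\gamma')$ times. So this number is the linking number of $\tau$ and $\tau'$, up to sign.

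The null-homotopy provides disjoint 3-chains in $M\times D^2$ bounded by $\tau$ and $\tau'$, so the linking number is zero. An alternating form that vanishes on all pairs of disjoint curves is a multiple of the intersection form. As $\delta_2(k)$ vanishes on late handles, it is zero. Proposition \ref{central} now gives (a).

For (b), the group $G/K$ embeds in $\cM^{\mathrm{top}}_\infty(\Sigma)$. So an integral class in $H_2(G/K)$ gives, for large $n$, a locally trivial family of topological pairs $(M,\Sigma_n)$ over a closed oriented surface $B$, with the bundle of ambient manifolds trivialized. Restore the deleted ball, and write $\widehat M$ for the closed manifold. We obtain a surface bundle $Y\to B$, embedded locally flatly in $\widehat M\times B$.

The submanifold $Y$ misses $\{\mathrm{pt}\}\times B$ for a point in the restored ball. So its dual class is $x$, pulled back from $\widehat M$. It has a normal vector bundle by \cite{KS}. The signature theorem and the topological invariance of rational Pontryagin classes give
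\[ 3\,\mathrm{sign}(Y)=\big\langle x\,(p_1(\widehat M)-x^2),[\widehat M\times B]\big\rangle. \]
This is zero, since the class being evaluated is pulled back from a 4-manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
By Proposition \ref{fg}, $Z$ is finitely generated. By Lemma \ref{top}(b), the signature vanishes on the image of $H_2(G;\Q)$, which is $\ker\partial$ by \eqref{fiveterm}. So $\partial(\ker\mathrm{sign})$ has codimension one in $W$. Lemma \ref{span} gives $\dim W=2+\dim\Sym^2L_\Q$. By Lemma \ref{inject}, the rank of $Z$ is $1+\frac12b_2(M)(b_2(M)+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $k\in K$. By Lemma \ref{top}(a), $k$ is central. By \eqref{fiveterm}, its class in $W$ is $\partial\xi$ for some $\xi\in H_2(G_1;\Q)$.

Compare \eqref{fiveterm} with the five-term sequence of $N_1/K\leq G/K$. Since $k$ is trivial in $N_1/K$, the class $\xi$ comes from $H_2(G/K;\Q)$. By Lemma \ref{top}(b), it has signature zero. Lemma \ref{span} then shows that the class of $k$ in $W$ is $mr+w$, with $m\in\Q$ and $w\in W_0$. Since $\nu(k)=0$, we have $w=0$. Since $\delta_2(k)=0$, we have $m=0$.

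By Lemma \ref{inject}, $k$ has finite order. Thus $K$ is a torsion subgroup of the finitely generated abelian group $Z$, and is finite.
\end{proof}

\begin{thebibliography}{Mar91}

\bibitem[Auc23]{Auckly} D.~Auckly, \emph{Smoothly knotted surfaces that remain distinct after many internal stabilizations}, arXiv:2307.16266.

\bibitem[AR25]{AR} D.~Auckly and D.~Ruberman, \emph{Families of diffeomorphisms, embeddings, and positive scalar curvature metrics via Seiberg--Witten theory}, arXiv:2501.11892.

\bibitem[BS16]{BS16} R.~\.I.~Baykur and N.~Sunukjian, \emph{Knotted surfaces in 4-manifolds and stabilizations}, J. Topol. 9 (2016), 215--231.

\bibitem[BS26]{BS26} R.~\.I.~Baykur and N.~Sunukjian, \emph{Exotic knottings and symmetries of surfaces in 4-manifolds}, arXiv:2607.27751.

\bibitem[Boy88]{Boyle} J.~Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988), 475--487.

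\bibitem[BG19]{BG} R.~Budney and D.~Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[Cer68]{Cerf68} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem[Cer70]{Cerf70} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem[Dax72]{Dax} J.-P.~Dax, \emph{\'Etude homotopique des espaces de plongements}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972), 303--377.

\bibitem[Die71]{Dieudonne} J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FK78]{FK} M.~Freedman and R.~Kirby, \emph{A geometric proof of Rochlin's theorem}, Proc. Sympos. Pure Math. 32, Part 2 (1978), 85--97.

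\bibitem[Gab21]{Gabai} D.~Gabai, \emph{Self-referential discs and the light bulb lemma}, Comment. Math. Helv. 96 (2021), 483--513.

\bibitem[Har83]{Harer83} J.~Harer, \emph{The second homology group of the mapping class group of an orientable surface}, Invent. Math. 72 (1983), 221--239.

\bibitem[Har90]{Harer90} J.~Harer, \emph{Stability of the homology of the moduli spaces of Riemann surfaces with spin structure}, Math. Ann. 287 (1990), 323--334.

\bibitem[Har93]{Harer93} J.~Harer, \emph{The rational Picard group of the moduli space of Riemann surfaces with spin structure}, Contemp. Math. 150 (1993), 107--136.

\bibitem[Hir02]{HiroseS4} S.~Hirose, \emph{On diffeomorphisms over surfaces trivially embedded in the 4-sphere}, Algebr. Geom. Topol. 2 (2002), 791--824.

\bibitem[Hir05]{HiroseCP2} S.~Hirose, \emph{Surfaces in the complex projective plane and their mapping class groups}, Algebr. Geom. Topol. 5 (2005), 577--613.

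\bibitem[Hum92]{Humphries} S.~Humphries, \emph{Normal closures of powers of Dehn twists in mapping class groups}, Glasgow Math. J. 34 (1992), 313--317.

\bibitem[Joh85]{Johnson} D.~Johnson, \emph{The structure of the Torelli group III: The abelianization of $\mathcal I$}, Topology 24 (1985), 127--144.

\bibitem[KS75]{KS} R.~Kirby and L.~Siebenmann, \emph{Normal bundles for codimension 2 locally flat imbeddings}, Lecture Notes in Math. 438, Springer, 1975, 310--324.

\bibitem[KT24]{KT} D.~Kosanovi\'c and P.~Teichner, \emph{A space level light bulb theorem in all dimensions}, Comment. Math. Helv. 99 (2024).

\bibitem[Leh26]{Lehman} J.~Lehman, \emph{Flexible surfaces in $\mathbb CP^2$ and $S^2\times S^2$}, arXiv:2602.14753.

\bibitem[LL26]{LL} J.~Lehman and T.~Lewis, \emph{Flexible algebraic curves and fake vanishing cycles}, arXiv:2611.31551.

\bibitem[Mar91]{Margulis} G.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

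\bibitem[Mil71]{Milnor} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. 72, Princeton University Press, 1971.

\bibitem[OP25]{OP} P.~Orson and M.~Powell, \emph{Mapping class groups of simply connected 4-manifolds with boundary}, J. Differential Geom. 131 (2025), 199--275.

\bibitem[Pow80]{Powell} J.~Powell, \emph{Homeomorphisms of $S^3$ leaving a Heegaard surface invariant}, Trans. Amer. Math. Soc. 257 (1980), 193--216.

\bibitem[Pyr26]{Pyronneau} A.~Pyronneau, \emph{Knotted surfaces with simply-connected complements}, arXiv:2607.15165.

\bibitem[Sae06]{Saeki} O.~Saeki, \emph{Stable mapping class groups of 4-manifolds with boundary}, Trans. Amer. Math. Soc. 358 (2006), 2091--2104.

\bibitem[Sch22]{Scharlemann} M.~Scharlemann, \emph{Powell's conjecture on the Goeritz group of $S^3$ is stably true}, arXiv:2210.13629.

\end{thebibliography}

\end{document}
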